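\documentclass[11pt,leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}

\theoremstyle{plain}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\Bis}{Bis}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\II}{\mathcal I}
\newcommand{\LL}{\mathcal L}
\newcommand{\Cc}{\mathfrak C_c}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\red}{\mathrm r}
\newcommand{\ess}{\mathrm{ess}}

\subjclass[2020]{47L10, 22A22, 46H10}

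\begin{document}

\title[Local left inverses in groupoid Banach algebras]
{Local left inverses in groupoid Banach algebras:\\
a short proof of simplicity and pure infiniteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the main theorems of Bardadyn, Kwa\'sniewski and McKee
on the ideal intersection property, simplicity and pure infiniteness for Banach
algebras of twisted \'etale groupoids, Hausdorff or not. A single Neumann series
shows that, when the groupoid is topologically free, every non-zero element of
an essential algebra has an exact left inverse over some open set of units. The
intersection property is then immediate, and pure infiniteness follows with no
further norm estimates. We also reprove their characterizations of topological
freeness. One implication among these is false for certain real twists, and we
determine exactly which.
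\end{abstract}

\maketitle

\section{Introduction}

Since the work of Kawamura--Tomiyama \cite{KT} and Archbold--Spielberg
\cite{AS}, topological freeness has been the standard tool for detecting ideals
in $C^*$-algebras of dynamical origin. For Hausdorff \'etale groupoids see
\cite{Exel}, \cite{BCFS}, and for non-Hausdorff ones see \cite{KM}. Bardadyn,
Kwa\'sniewski and McKee \cite{BKM2} carried this theory over to Banach algebras
over $\F=\R,\C$, and thereby answered a question of Gardella and Lupini
\cite{GL}. An account of the untwisted Hausdorff case is given in \cite{Bar}.
The purpose of this note is to give simpler proofs of both theorems stated in
the introduction of \cite{BKM2}.

Let $(\G,\LL)$ be a twisted \'etale groupoid with locally compact Hausdorff unit
space $X$. An inclusion $C_0(X)\subseteq B$ has the \emph{intersection property}
if every non-zero closed ideal of $B$ contains a non-zero element of $C_0(X)$.
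We begin with Hausdorff groupoids. Let $\II$ be the interior of the isotropy
$\{\gamma\in\G:r(\gamma)=d(\gamma)\}$. Call $\gamma\in\II$ \emph{imaginary} if
$\gamma^2\in X$ and $z^2=-|z|^2$ for all $z$ in the fiber $L_\gamma$. Call
$(\G,\LL)$ \emph{exceptional} if $\II\setminus X$ is non-empty and consists of
imaginary arrows. This cannot happen when $\F=\C$ or when the twist is trivial.

\begin{thmx}\label{thm:A}
Suppose that $\G$ is Hausdorff. Let $\emptyset\neq P\subseteq[1,\infty]$, and
let $B$ be a reduced Banach algebra of $(\G,\LL)$, graded by a unital inverse
semigroup of bisections that covers $\G$. The following are equivalent, and they
imply the intersection property for $C_0(X)\subseteq B$:
\begin{enumerate}
\item\label{A1} $\G$ is topologically free;
\item\label{A2} $C_0(X)$ is maximal abelian in $B$;
\item\label{A3} each ideal of $F^P(\G)$ that meets $C_0(X)$ trivially lies in
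the kernel of the regular representation $\Lambda_P:F^P(\G)\to F^P_\red(\G)$;
\item\label{A4} $C_0(X)\subseteq F^{P_0}(\G)$ has the intersection property for
one, equivalently every, non-empty $P_0\subseteq\{1,\infty\}$.
\end{enumerate}
Moreover, the condition
\begin{enumerate}\setcounter{enumi}{4}
\item\label{A5} $C_0(X)\subseteq F^P_\red(\HH,\LL|_\HH)$ has the intersection
property for all open subgroupoids $\HH$ with $X\subseteq\HH\subseteq\G$
\end{enumerate}
holds if and only if $\G$ is topologically free or $(\G,\LL)$ is exceptional. In
particular, all five conditions are equivalent if $\F=\C$ or the twist is
trivial.
\end{thmx}

In \cite{BKM2} the implication \ref{A5}$\Rightarrow$\ref{A1} is asserted with no
exception. It cannot be proved in that form, because the field $\C$ is a real
twisted group algebra of $\Z_2$ (Example~\ref{ex:C}). Apart from this
correction, Theorem~\ref{thm:A} is the first main theorem of \cite{BKM2}. In the
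second one, $\G$ need not be Hausdorff. We write $S(\LL)$ for the set of open
bisections over which the bundle $\LL$ is trivial.

\begin{thmx}\label{thm:B}
Suppose that $\G$ is topologically free. Let $S$ be a unital inverse semigroup
of bisections that covers $\G$, and let $B$ be an $S$-graded essential Banach
algebra of $(\G,\LL)$. Then $C_0(X)\subseteq B$ has the intersection property,
and $B$ is simple if and only if $\G$ is minimal. If $\G$ is minimal, and is
$n$-filling or locally contracting with respect to $S(\LL)$, then $B$ is purely
infinite.
\end{thmx}

The last assertion is slightly stronger than its counterpart in \cite{BKM2},
where $S\subseteq S(\LL)$ and the filling or contracting bisections have to be
taken from $S$.

The proof in \cite{BKM2} rests on an approximate pinching lemma. Together with
minimality of the supremum norm, it produces generalized expectations on
quotient algebras, and these are then compared with the $j$-map. Each of the two
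pure infiniteness criteria needs a further perturbation argument, and the
implication \ref{A5}$\Rightarrow$\ref{A1} uses the theory of crossed products
from \cite{BK}. We replace the pinching lemma and everything built on it by one
identity (Theorem~\ref{thm:inverse}). Namely, for $0\neq y\in B$ there are
$v\in B$ and a non-empty open $W\subseteq X$ such that
\begin{equation}\label{eq:main}
vyh=h\qquad\text{for all }h\in C_c(W).
\end{equation}
The point is to divide before cutting down. We first make a compactly supported
approximant of $y$ equal to $1$ on an open set of units. Cutting it down then
leaves no error term, and a Neumann series absorbs the difference from $y$.
Quotient algebras, expectations and minimality of the supremum norm play no
role. For \ref{A5} we use characters of cyclic groups in place of \cite{BK}.

Several ingredients are known. The topological Lemma~\ref{lem:shrink} is
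essentially the first step in the proof of \cite[Proposition 4.1]{CTT}, which
extends \cite[Lemma 3.1]{BCFS} and goes back to \cite{AD}. The closest precedent
for \eqref{eq:main} that we know is due to Chung and Du
\cite[Proposition 5.10]{CD}, see also \cite[Lemma 3.4]{CW}. They treat
$F^p_\red(\G)$ for principal ample Hausdorff $\G$, where one can invert in the
corner given by a compact open set. The one-sided identity \eqref{eq:main} needs
no idempotents, and so it is available in general. Nested bump functions are
used in a related way in the appendix of \cite{Exel}. The arguments for
\ref{A1}$\Leftrightarrow$\ref{A2} and \ref{A3}$\Rightarrow$\ref{A1} are the
usual ones, see \cite{AS}, \cite{BCFS}, \cite{BKM2}, and the passage to cyclic
subgroupoids is taken from \cite{BK}, \cite{BKM2}. The isometries in
Section~\ref{sec:pure} are adapted from \cite{LS}, \cite{JR}, \cite{Suzuki} in
the filling case. In the contracting case they come from the scaling elements of
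\cite{BC}, as in \cite{AD} and \cite{BKM2}.

Sections~\ref{sec:prelim} and~\ref{sec:essential} contain the definitions and
two elementary lemmas. We prove \eqref{eq:main} and its consequences for ideals
in Section~\ref{sec:intersection}, and pure infiniteness in
Section~\ref{sec:pure}. Section~\ref{sec:exceptional} serves only to show that
the exception in Theorem~\ref{thm:A} is exact. No result of \cite{BKM2} is used.
The one non-elementary fact we quote is \eqref{eq:L1}. It is quoted in
\cite{BKM2} as well, and is needed only to recognize \ref{A4} as a case of
\ref{A3}.

\section{Preliminaries}\label{sec:prelim}

We follow the conventions of \cite{BKM1}, \cite{BKM2}. Ideals in Banach algebras
are closed and two-sided. No countability assumptions are made.

\subsection{Twisted groupoids}
Let $\G$ be an \'etale groupoid with range and domain maps $r,d:\G\to X$, where
$X$ is locally compact Hausdorff. The set $X$ is open in $\G$, and it is closed
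when $\G$ is Hausdorff. The open bisections form an inverse semigroup
$\Bis(\G)$. The groupoid is \emph{topologically free} if every non-empty open
subset of $\G$ disjoint from $X$ contains an arrow with
$r(\gamma)\neq d(\gamma)$. For Hausdorff $\G$ this says that the open
subgroupoid $\II$ equals $X$. The groupoid is \emph{minimal} if $\emptyset$ and
$X$ are the only open invariant subsets of $X$.

A \emph{twist} $\LL=(L_\gamma)_{\gamma\in\G}$ is a Fell line bundle over $\G$,
with scalars $\F$ and with $\LL|_X=X\times\F$. Thus it is a locally trivial
normed line bundle with a continuous associative multiplication
$L_\gamma\times L_\eta\to L_{\gamma\eta}$ and involution
$L_\gamma\to L_{\gamma^{-1}}$, such that $|zw|=|z||w|$ and $z^*z=zz^*=|z|^2$. An
open bisection lies in $S(\LL)$ exactly when it carries a continuous section of
modulus one, called a \emph{unitary section}. The family $S(\LL)$ covers $\G$
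and is closed under products, inverses and open subsets.

Extend sections in $C_c(U,\LL)$, $U\in\Bis(\G)$, by zero, and let $\Cc(\G,\LL)$
be their linear span. It equals $C_c(\G,\LL)$ when $\G$ is Hausdorff. It is a
$*$-algebra with
\[
(fg)(\gamma)=\sum_{\alpha\beta=\gamma}f(\alpha)g(\beta),\qquad
f^*(\gamma)=f(\gamma^{-1})^*.
\]
In particular, $(afb)(\gamma)=a(r(\gamma))f(\gamma)b(d(\gamma))$ for
$a,b\in C_c(X)$. If $u$ is a unitary section over $U$ and $b\in C_c(d(U))$, then
$ub$ denotes the section $\gamma\mapsto u(\gamma)b(d(\gamma))$ in $C_c(U,\LL)$.
It satisfies $(ub)^*(ub)=|b|^2$.

\subsection{Graded Banach algebras}
Let $S\subseteq\Bis(\G)$ be an inverse semigroup that covers $\G$ and is unital,
that is, $X\in S$. An \emph{$S$-graded Banach algebra} of $(\G,\LL)$ is the
Hausdorff completion $B$ of $\Cc(\G,\LL)$ in a submultiplicative seminorm with
\begin{equation}\label{eq:graded}
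\|f\|\leq\|f\|_\infty\qquad\text{for } f\in C_c(U,\LL),\ U\in S.
\end{equation}
We use the same letter for a section and for its image in $B$.

Let $\emptyset\neq P\subseteq[1,\infty]$. Left convolution defines a
homomorphism $\Lambda_p$ from $\Cc(\G,\LL)$ to the operators on the space
$\ell^p(\G,\LL)$ of $p$-summable sections. The completion in the norm
$\sup_{p\in P}\|\Lambda_p(f)\|$ is $F^P_\red(\G,\LL)$. It is $\Bis(\G)$-graded,
since a section on a bisection acts as a weighted partial permutation. The
untwisted full algebra $F^P(\G)$ is the completion of $\Cc(\G)$ in the norm
$\sup_\psi\|\psi(f)\|$. Here $\psi$ runs through the homomorphisms into
operators on spaces $L^p(\mu)$, $p\in P$, that are $\|\cdot\|_\infty$-contractive
on every $C_c(U)$, $U\in\Bis(\G)$, and send $C_c(X)^+$ to positivity preserving
operators. The $\Lambda_p$, $p\in P$, are among them, so the identity map
extends to a contraction $\Lambda_P:F^P(\G)\to F^P_\red(\G)$. By
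\cite[Theorem 5.13]{BKM1}, the full and reduced norms agree for $p=1$ and for
$p=\infty$. Hence
\begin{equation}\label{eq:L1}
\Lambda_{P_0}\text{ is isometric whenever }
\emptyset\neq P_0\subseteq\{1,\infty\}.
\end{equation}

\section{Reduced and essential groupoid Banach algebras}\label{sec:essential}

Let $B$ be an $S$-graded Banach algebra of $(\G,\LL)$. On $\Cc(\G,\LL)$ consider
the seminorm
\[
\|f\|_\ess:=\inf_{M\subseteq\G\text{ meager}}\
\sup_{\gamma\in\G\setminus M}|f(\gamma)|.
\]
If $\|\cdot\|_\ess\leq\|\cdot\|$, it extends by continuity to a seminorm on $B$,
which we denote in the same way.

\begin{defn}\label{def:essential}
The algebra $B$ is \emph{essential} if it contains $C_0(X)$ isometrically,
$\|\cdot\|_\ess\leq\|\cdot\|$, and $\|y\|_\ess\neq0$ for all non-zero $y\in B$.
\end{defn}

In the language of \cite{BKM2}, the essential $j$-map is contractive and
injective. If $\G$ is Hausdorff, then $\|f\|_\ess=\|f\|_\infty$ by Baire's
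theorem. In that case essential means \emph{reduced}: $B$ contains $C_0(X)$
isometrically, and the identity on $C_c(\G,\LL)$ extends to an injective
contraction $j:B\to C_0(\G,\LL)$.

\begin{lem}[Division]\label{lem:divide}
If $f\in\Cc(\G,\LL)$ and $\|f\|_\ess>1$, then there is $g\in\Cc(\G,\LL)$ with
$\|g\|\leq1$ such that $gf=1$ on a non-empty open set $O\subseteq X$.
\end{lem}
\begin{proof}
A section in $C_c(U,\LL)$ is continuous off the closed nowhere dense set
$\partial U$. Hence $f$ is continuous on a dense open set, and there is a
non-empty open $V$ on which $f$ is continuous and $|f|>1$. We may assume that
$V$ lies in a member of $S$. Take $b\in C_c(V)$ with $0\leq b\leq1$ and $b=1$ on
a non-empty open set $V_0$. Define $g\in C_c(V^{-1},\LL)$ by
\[
g(\gamma^{-1}):=b(\gamma)f(\gamma)^*/|f(\gamma)|^2,\qquad\gamma\in V.
\]
Then $\|g\|\leq1$ by \eqref{eq:graded}, and
$(gf)(d(\gamma))=g(\gamma^{-1})f(\gamma)=1$ for $\gamma\in V_0$.
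\end{proof}

\begin{rem}
Essential algebras, and reduced ones for Hausdorff $\G$, are also described in
\cite{BKM2} by asking that $f\mapsto f|_X$, taken modulo functions of meager
support, extends to a contraction $\mathbb E$ on $B$ whose kernel contains no
non-zero ideal. Such algebras satisfy Definition~\ref{def:essential}. Indeed, if
$\|f\|_\ess>1$, then Lemma~\ref{lem:divide} gives
$1\leq\|\mathbb E(gf)\|\leq\|f\|$, so $\|\cdot\|_\ess\leq\|\cdot\|$. Translation
by an open bisection $U$ preserves meager sets, so $\|kf\|_\ess$ and
$\|fk\|_\ess$ are at most $\|k\|_\infty\|f\|_\ess$ for $k\in C_c(U,\LL)$. Thus
the null space of $\|\cdot\|_\ess$ is an ideal inside $\ker\mathbb E$, and it
vanishes.
\end{rem}

\begin{lem}\label{lem:reduced}
If $\G$ is Hausdorff, then $F^P_\red(\G,\LL)$ is reduced.
\end{lem}
\begin{proof}
Applying $\Lambda_p(f)$ to sections supported at one unit gives
$\|f\|_\infty\leq\|f\|$, with equality on $C_c(X)$. Each value of
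$\Lambda_p(f)\xi$ involves only finitely many values of $\xi$. So $\|f\|$ is the
supremum of the seminorms $N(f)=\|(\Lambda_p(f)\xi)|_F\|_p$, where $p\in P$, the
set $F\subseteq\G$ is finite, and $\xi$ is finitely supported with
$\|\xi\|_p\leq1$. These seminorms are contractive, so $\|y\|=\sup_NN(y)$ holds
on the completion too. Each $N$ is bounded by a multiple of $\|\cdot\|_\infty$.
Hence $j(y)=0$ implies $y=0$.
\end{proof}

\section{Intersection property and topological freeness}\label{sec:intersection}

\subsection{Local left inverses}

\begin{lem}[{cf.\ \cite[Proposition 4.1]{CTT}}]\label{lem:shrink}
Let $\G$ be topologically free and $U\in\Bis(\G)$. Every non-empty open
$O\subseteq X$ contains a non-empty open $O'$ with $O'UO'\subseteq X$.
\end{lem}
\begin{proof}
If $O\cap U\neq\emptyset$, take $O':=O\cap U$. Then $UO'=O'$, as $d$ is
injective on $U$. Otherwise the open set $OUO$ is disjoint from $X$. If it is
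empty, take $O':=O$. If not, it contains an arrow $\gamma$ with
$d(\gamma)\neq r(\gamma)$. Choose disjoint open sets $O_1\ni d(\gamma)$ and
$O_2\ni r(\gamma)$ in $O$, and put $O':=d(O_2UO_1)$. Then $O'\subseteq O_1$ and
$r(UO')\subseteq O_2$, so $O'UO'=\emptyset$.
\end{proof}

\begin{thm}\label{thm:inverse}
Let $\G$ be topologically free, and let $B$ be an $S$-graded Banach algebra of
$(\G,\LL)$ such that the map $C_c(X)\to B$ is injective. Then
$\|\cdot\|_\ess\leq\|\cdot\|$. For every $y\in B$ with $\|y\|_\ess\neq0$ there
are $v\in B$ and a non-empty open $W\subseteq X$ such that $vyh=h$ for all
$h\in C_c(W)$.
\end{thm}
\begin{proof}
Let $f\in\Cc(\G,\LL)$ with $\|f\|_\ess>1$, and take $g$ and $O$ from
Lemma~\ref{lem:divide}. The section $gf$ vanishes outside finitely many open
bisections. Applying Lemma~\ref{lem:shrink} to each in turn, we shrink $O$ so
that $gf$ vanishes on $O\G O\setminus X$. Take $a\in C_c(O)$ with
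$0\leq a\leq1$ and $a=1$ on a non-empty open set $W$, and put $w:=ag$. For
$h\in C_c(W)$ the section $a(gf)h$ vanishes off $X$ and agrees with $h$ on $X$.
Thus
\begin{equation}\label{eq:exact}
\|w\|\leq1\qquad\text{and}\qquad wfh=h\quad\text{for all }h\in C_c(W).
\end{equation}
Taking $h\neq0$ we get $\|f\|\geq1$. By homogeneity,
$\|\cdot\|_\ess\leq\|\cdot\|$.

Now scale $y$ so that $\|y\|_\ess=2$, and choose $f\in\Cc(\G,\LL)$ with
$\|f-y\|<1$. Then $\|f\|_\ess>1$, so there are $w$ and $W$ as in
\eqref{eq:exact}. The element $z:=w(f-y)$ has norm less than $1$, and
$wyh=h-zh$ for $h\in C_c(W)$. Hence $v:=w+zw+z^2w+\cdots$ satisfies $vyh=h$.
\end{proof}

\begin{cor}\label{cor:simple}
Let $\G$ be topologically free and let $B$ be $S$-graded and essential. Then
$C_0(X)\subseteq B$ has the intersection property, even for non-closed two-sided
ideals. Moreover, $B$ is simple if and only if $\G$ is minimal.
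\end{cor}
\begin{proof}
By Theorem~\ref{thm:inverse}, a non-zero two-sided ideal $I$ contains $C_c(W)$
for some non-empty open $W$. If $I$ is closed, then $I\cap C_0(X)=C_0(O)$ for a
non-empty open $O$. This set is invariant, because for $h\in C_c(O)$,
$g\in C_c(U,\LL)$ and $\gamma\in U\in\Bis(\G)$ the function
$ghg^*\in I\cap C_c(X)$ has the value $|g(\gamma)|^2h(d(\gamma))$ at
$r(\gamma)$. If $\G$ is minimal, then $O=X$. So $I$ contains
$C_c(X)\Cc(\G,\LL)=\Cc(\G,\LL)$, and $I=B$.

Conversely, let $O\neq\emptyset,X$ be open and invariant. The closure of
$J:=C_c(O)\Cc(\G,\LL)=\Cc(\G,\LL)C_c(O)$ is a non-zero ideal. Let $h\in C_c(X)$
equal $1$ at a point outside $O$. For $f\in J$ choose $a\in C_c(O)$ with
$0\leq a\leq1$ and $af=f$. Then
$1\leq\|h-ah\|=\|(h-f)-a(h-f)\|\leq2\|h-f\|$. Hence $h\notin\overline J$.
\end{proof}

\subsection{Characterizations of topological freeness}
In this subsection $\G$ is Hausdorff.

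\begin{prop}\label{prop:four}
Conditions \ref{A1}--\ref{A4} of Theorem~\ref{thm:A} are equivalent. They imply
\ref{A5} and the intersection property for $C_0(X)\subseteq B$.
\end{prop}
\begin{proof}
Topological freeness passes to open subgroupoids. So \ref{A1} implies both
properties in the second sentence, by Corollary~\ref{cor:simple} and
Lemma~\ref{lem:reduced}.

\ref{A1}$\Leftrightarrow$\ref{A2}. For $a\in C_0(X)$ and $y\in B$, continuity
gives
\[
j(ay-ya)(\gamma)=\big(a(r(\gamma))-a(d(\gamma))\big)j(y)(\gamma).
\]
As $j$ is injective, $y$ commutes with $C_0(X)$ if and only if the open set
$\{j(y)\neq0\}$ lies in $\II$, and $y\in C_0(X)$ if and only if this set lies in
$X$. These conditions agree if $\II=X$. Otherwise any non-zero
$y\in C_c(\II\setminus X,\LL)$ satisfies only the first.

\ref{A1}$\Rightarrow$\ref{A3}. If $y\in F^P(\G)$ and $\Lambda_P(y)\neq0$, then
$\|y\|_\ess=\|\Lambda_P(y)\|_\ess\neq0$ by Lemma~\ref{lem:reduced}. By
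Theorem~\ref{thm:inverse}, every ideal containing $y$ meets $C_0(X)$
non-trivially.

\ref{A3}$\Rightarrow$\ref{A1}. Fix $p\in P$ and let $C_c(\G)$ act on $\ell^p(X)$
by $\pi(f)\xi(x):=\sum_{r(\gamma)=x}f(\gamma)\xi(d(\gamma))$. Functions on
bisections act as weighted partial permutations, and functions on $X$ act by
multiplication. So $\pi$ extends to $F^P(\G)$, and $\ker\pi\cap C_0(X)=\{0\}$.
If \ref{A1} fails, take an open bisection $U\subseteq\II\setminus X$ and
$0\neq f\in C_c(U)$. Then $f-f\circ(r|_U)^{-1}$ lies in $\ker\pi$ but not in
$\ker\Lambda_P$.

Finally, by \eqref{eq:L1}, the property in \ref{A4} is \ref{A3} for $P=P_0$.
\end{proof}

\begin{prop}\label{prop:five}
If $\G$ is not topologically free and $(\G,\LL)$ is not exceptional, then
condition \ref{A5} of Theorem~\ref{thm:A} fails.
\end{prop}
\begin{proof}
The imaginary arrows form a closed subset of $\II$. So there is a non-empty open
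bisection $U\subseteq\II\setminus X$ that has no imaginary arrows and carries a
unitary section $u$. If one of the open sets $\{\gamma\in U:\gamma^n\in X\}$,
$n\geq2$, is non-empty, replace $U$ by the first such set. Now all arrows in $U$
have the same order $n\in\{2,3,\dots,\infty\}$. If $n=\infty$, put $\zeta:=1$.
If $n<\infty$, shrink $U$ so that $u(\gamma)^n=\zeta(d(\gamma))^n$ for a
continuous $\zeta:d(U)\to\C$ of modulus one. For $\F=\R$ we take $\zeta$ to be
the constant $1$ or $e^{i\pi/n}$. In the latter case $n\geq3$, as $U$ has no
imaginary arrows.

The open subgroupoid $\HH:=X\cup\bigcup_{k\in\Z}U^k$ is a bundle of cyclic
groups $\HH_x$, $x\in X$. Let $x=d(\gamma)$ with $\gamma\in U$. The restriction
of $f\in C_c(\HH,\LL)$ to $\HH_x$ is a finite sum $\sum_kc_ku(\gamma)^k$, where
$c_k\in\F$, and $0\leq k<n$ if $n<\infty$. By the choice of $\zeta$,
\[
\varepsilon_x(f):=\sum_kc_k\zeta(x)^k
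\]
defines a homomorphism of $\F$-algebras $C_c(\HH,\LL)\to\C$. For $x\notin d(U)$
put $\varepsilon_x(f):=f(x)$.

Each $\varepsilon_x$ is bounded in the norm of $F^P_\red(\HH,\LL|_\HH)$. If
$\HH_x$ is finite, this follows from $\|f\|_\infty\leq\|f\|$. Otherwise
$\zeta=1$, and $\Lambda_p(f)$ acts on $\ell^p(\HH_x,\LL)\cong\ell^p(\Z)$ as
convolution by $(c_k)$. If $c_k=0$ for $|k|>m$, it maps the indicator function
of $\{1,\dots,N\}$ to a sequence with at least $N-2m$ terms equal to
$\sum_kc_k$. Letting $N\to\infty$ gives
$|\varepsilon_x(f)|\leq\|\Lambda_p(f)\|$.

So $I:=\bigcap_{x\in X}\ker\varepsilon_x$ is an ideal in
$F^P_\red(\HH,\LL|_\HH)$. It meets $C_0(X)$ trivially, since
$\varepsilon_x(a)=a(x)$ for $a\in C_0(X)$. Take $0\neq a\in C_c(d(U))$. If
$\zeta$ has values in $\F$, then $I$ contains $ua-\zeta a\neq0$. If not, then
$n\geq3$, and $I$ contains $u^2a-(\zeta+\overline\zeta)ua+a\neq0$.
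\end{proof}

Propositions~\ref{prop:four} and~\ref{prop:five} prove Theorem~\ref{thm:A},
except for the claim that exceptional twisted groupoids satisfy \ref{A5}. That
is Proposition~\ref{prop:exceptional} below.

\section{Pure infiniteness}\label{sec:pure}

We again allow $\G$ to be non-Hausdorff. An idempotent $e\in B$ is
\emph{infinite} if $e=ab$ for some $a,b\in B$ such that $ba$ is an idempotent in
$eBe$ different from $e$. This holds whenever $ab=e\neq ba$ with $a,b\in eBe$.
As in \cite{BKM2}, a simple Banach algebra $B$ is \emph{purely infinite} if for
each non-zero $y\in B$ some product $ayb$, with $a,b\in B$, is an infinite
idempotent.

\begin{defn}[{\cite{BKM2}, after \cite{Suzuki}, \cite{AD}}]
With respect to a family $T\subseteq\Bis(\G)$, the groupoid $\G$ is
\begin{enumerate}
\item \emph{$n$-filling} if $X$ is compact and infinite, and each non-empty open
$O\subseteq X$ admits $U_1,\dots,U_n\in T$ with $X=\bigcup_ir(U_iO)$;
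\item \emph{locally contracting} if each non-empty open $O\subseteq X$ admits an
open $V\subseteq O$ and $U\in T$ with $\overline V\subseteq d(U)$ and
$r(U\overline V)\subsetneq V$, the closure being taken in $X$.
\end{enumerate}
\end{defn}

Both conditions get weaker as $T$ grows, so the case $T=S(\LL)$ covers every
$T\subseteq S(\LL)$. For the rest of this section $\G$ is topologically free and
minimal, and $B$ is $S$-graded and essential. By Corollary~\ref{cor:simple}, $B$
is simple, and the next two theorems complete the proof of Theorem~\ref{thm:B}.

\begin{thm}
If $\G$ is $n$-filling with respect to $S(\LL)$, then $B$ is purely infinite.
\end{thm}
\begin{proof}
Let $0\neq y\in B$, and take $v$ and $W$ from Theorem~\ref{thm:inverse}. By the
filling condition, each non-empty open subset of $X$ is infinite and meets every
orbit. Applying this to $W$ with finitely many points removed, we see that an
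orbit meets $W$ in an infinite set. Hence there are $T_0,\dots,T_n\in S(\LL)$
with pairwise disjoint ranges in $W$ such that $O:=\bigcap_id(T_i)$ is
non-empty. Choose $U_1,\dots,U_n\in S(\LL)$ with $X=\bigcup_ir(U_iO)$. The
domains of $V_i:=T_iU_i^{-1}\in S(\LL)$, $1\leq i\leq n$, cover $X$, and
$r(V_i)\subseteq r(T_i)$.

Take unitary sections $u_i$ over $V_i$ and functions $b_i\in C_c(d(V_i))^+$ with
$\sum_ib_i^2=1$. Put $t:=\sum_{i=1}^nu_ib_i$. As the ranges are disjoint,
$t^*t=1$, and $ht=0$ for all $h\in C_c(r(T_0))$. So $tt^*\neq1$ in $B$, and $1$
is infinite. Since $t=at$ for some $a\in C_c(W)$, we get $(t^*v)yt=t^*t=1$.
\end{proof}

For an open set $W\subseteq X$ consider the subalgebra
\[
B_W:=\{b\in B: hb=b=bh\text{ for some }h\in C_c(W)\}.
\]
From now on $1$ is a unit formally adjoined to $\Cc(\G,\LL)$ and to $B$.

\begin{lem}[{cf.\ \cite{BC}, \cite{AD}}]\label{lem:isometry}
Let $\G$ be locally contracting with respect to $S(\LL)$. For every non-empty
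open $W\subseteq X$ there are $s,s^*\in1+B_W$ with $s^*s=1\neq ss^*$.
\end{lem}
\begin{proof}
Choose a precompact open $V\subseteq W$ and $U\in S(\LL)$ with
$\overline V\subseteq d(U)$ and $K:=r(U\overline V)\subsetneq V$. The set $K$ is
compact. Take $0\neq h\in C_c(V\setminus K)$, and $b\in C_c(V)$ with
$0\leq b\leq1$ that equals $1$ on $K$ and on the support of $h$. With a unitary
section $u$ over $U$, put
\[
t:=ub,\qquad c:=\sqrt{1-b^2}\in1+C_c(V),\qquad s:=t+c.
\]
The section $t$ is supported on arrows from $V$ to $K$, while $c$ and $h$ vanish
on $K$. So $s,s^*\in1+B_W$ and $ct=t^*c=ht=0$. Hence $s^*s=b^2+c^2=1$. Also
$hc=0$, so $hss^*=0\neq h$.
\end{proof}

\begin{thm}
If $\G$ is locally contracting with respect to $S(\LL)$, then $B$ is purely
infinite.
\end{thm}
\begin{proof}
Let $0\neq y\in B$. Take $v$ and $W$ from Theorem~\ref{thm:inverse}, so that
$vyb=b$ for all $b\in B_W$. Take $s$ from Lemma~\ref{lem:isometry}. Then
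$q:=1-ss^*$ is a non-zero idempotent in $B_W$, and $vyq=q$.

It remains to see that every non-zero idempotent $e\in B$ is infinite. Choose
$v,W,s,q$ as above for $y=e$, and define $\varphi:B_W\to eBe$ by
$\varphi(b):=ebve$. This map is multiplicative, because $veb=b$ for $b\in B_W$.
Extend it to a homomorphism on $\F1\oplus B_W$ by $\varphi(1):=e$. Then
$\varphi(s^*)\varphi(s)=e$ and $e-\varphi(s)\varphi(s^*)=\varphi(q)$. The last
element is non-zero, since $v\varphi(q)q=(veq)^2=q$.
\end{proof}

\section{Exceptional real twists}\label{sec:exceptional}

\begin{ex}\label{ex:C}
Let $\F=\R$ and $\G=\Z_2=\{1,\gamma\}$, twisted by the normalized cocycle with
$\sigma(\gamma,\gamma)=-1$. For every $P$, the real algebra $F^P_\red(\G,\LL)$
is isomorphic to $\C$, and the only other subgroup gives $\R$. Both are fields,
so condition \ref{A5} of Theorem~\ref{thm:A} holds. But $\G$ is not
topologically free.
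\end{ex}

\begin{prop}\label{prop:exceptional}
If $\G$ is Hausdorff and $(\G,\LL)$ is exceptional, then condition \ref{A5} of
Theorem~\ref{thm:A} holds.
\end{prop}
\begin{proof}
An open subgroupoid containing $X$ is topologically free or again exceptional.
So it is enough to prove the intersection property for $B=F^P_\red(\G,\LL)$.

Over $\II\setminus X$ we have $\gamma^{-1}=\gamma$ and $z^*=-z$. This has two
consequences. First, a self-adjoint element of $C_c(\II,\LL)$ vanishes off $X$.
Second, each group $\II_x=\II\cap d^{-1}(x)$ has at most four elements. Indeed,
unit vectors over distinct non-units $\alpha,\beta\in\II_x$ anticommute, as
$z_\alpha z_\beta=-(z_\alpha z_\beta)^*=-z_\beta z_\alpha$. A unit vector over
an arrow in $\II_x\setminus\{x,\alpha,\beta,\alpha\beta\}$ would anticommute
with $z_\alpha$, $z_\beta$ and $z_\alpha z_\beta$, which is impossible.

Let $y\in B$ with $\|y\|_\ess=2$. Choose $f\in C_c(\G,\LL)$ with $\|f-y\|<1/4$,
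and take $g$ and $O$ from Lemma~\ref{lem:divide}. For $U\in\Bis(\G)$, either
$OUO\subseteq\II$, or the last step in the proof of Lemma~\ref{lem:shrink} gives
a non-empty open $O'\subseteq O$ with $O'UO'=\emptyset$. So after shrinking $O$,
and with $a$ and $W$ chosen as in the proof of Theorem~\ref{thm:inverse}, the
section $k:=agfa$ lies in $C_c(\II,\LL)$ and equals $1$ on $W$. Hence
$k^*k\in C_c(X)$, and $(k^*k)(x)=\sum_{d(\gamma)=x}|k(\gamma)|^2$ is at least
$1$ on $W$.

Put $m:=\max\{1,k^*k\}^{-1}k^*$. Then $\|m\|_\infty\leq1$, and $magfh=mkh=h$ for
$h\in C_c(W)$. The matrix of $\Lambda_p(m)$ has at most four non-zero entries in
each row and column, so $\|m\|\leq4$. Thus $z:=mag(f-y)$ has norm less than $1$,
and $h=(1-z)^{-1}magyh$ lies in the ideal generated by $y$ for every
$h\in C_c(W)$.
\end{proof}

\end{document}
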